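\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newenvironment{lemmarecap}[1]{\par\medskip\noindent\textbf{Lemma~#1.}\itshape}{\par\medskip}

\newcommand{\cl}{\mathit{cl}}
\newcommand{\ag}{\mathit{ag}}
\newcommand{\val}{\mathit{val}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cert}{\textsc{Certain}}
\newcommand{\Poss}{\textsc{Possible}}
\newcommand{\key}{\mathit{key}}

\title{Query Answering and Categoricity for\\ Preferred Database Repairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the data complexity of reasoning with the preferred repairs of a database that violates functional dependencies and has priorities between its conflicting facts. For every schema and every self-join-free conjunctive query, consistent query answering over the globally optimal repairs is in P, coNP-complete or $\Pi_2^P$-complete, and it is decidable which case applies. For an arbitrary union of conjunctive queries, the problem is coNP-complete, $\Pi_2^P$-complete, or equivalent to a classical problem with primary keys and no priorities. Possible answers obey a trichotomy for all such unions, and we obtain corresponding results for Pareto-optimal repairs. We also settle the open classification of categoricity: deciding whether the globally optimal repair is unique is in P for one dependency per relation, coNP-complete for two keys, and $\Pi_2^P$-complete in all other cases.
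\end{abstract}

\noindent\textbf{Keywords:} database repair, preference, functional dependency, consistent query answering, computational complexity

\section{Introduction}

A repair of an inconsistent database is a maximal consistent subset of it, and a query is certain if it holds in every repair \cite{abc}. Often some facts deserve more trust than others. Staworko, Chomicki and Marcinkowski \cite{scm} record this in a priority relation between conflicting facts. They discard a repair if it can be improved by an exchange in which every fact that is given up is beaten by a fact that is gained. The remaining repairs are called \emph{globally optimal}. Allowing only exchanges that gain a single fact yields the larger family of \emph{Pareto-optimal} repairs.

\begin{example}\label{ex:seats}
In the relation $\mathit{Seat}(\mathit{passenger},\mathit{seat})$, each attribute is a key. Consider the facts
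\[
f_1=(\mathit{ann},1),\qquad f_2=(\mathit{bob},2),\qquad f_3=(\mathit{ann},2),\qquad f_4=(\mathit{bob},1),
\]
where $f_1$ beats $f_3$ and $f_2$ beats $f_4$. The repairs are $\{f_1,f_2\}$ and $\{f_3,f_4\}$. The first improves the second, so it is the only globally optimal repair, and Ann certainly has seat~1. Both repairs are Pareto-optimal. E.g., gaining only $f_1$ means giving up $f_4$, which $f_1$ does not beat.
\end{example}

Query answering over globally optimal repairs is $\Pi_2^P$-complete for some queries and functional dependencies (FDs) \cite{scm}. This does not tell us what a given schema and query cost. Fagin, Kimelfeld and Kolaitis \cite{fkk} classified all schemas for the simpler task of checking a given repair. They proposed two further problems: classifying the consistent answers to conjunctive queries, and understanding when the globally optimal repair is unique. Kimelfeld, Livshits and Peterfreund \cite{klp17} studied the second problem, known as \emph{categoricity}. They proved it tractable for one FD per relation and $\Pi_2^P$-complete for certain pairs of FDs, and left the classification open.

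In this paper we settle the second problem for all schemas (Theorem~\ref{thm:cat}), and the first for all schemas and all self-join-free conjunctive queries (Corollary~\ref{cor:sjf}). For queries with self-joins and unions, Theorem~\ref{thm:query} either gives a completeness result or shows that the problem is equivalent to one about primary keys without priorities. We do not classify that classical problem any further. For possible answers, the classification is complete for all unions of conjunctive queries.

All lower bounds come from a single tool, which we call a \emph{switch}. It is a database that has one default preferred repair, one further preferred repair for each solution of a given formula, and no others. The difficulty is that, under most schemas, conflicts are local. Hence nothing obviously prevents a repair from following the default in one part of the database and a solution in another. We exclude such mixtures by a ring of priorities or by a circuit with feedback, depending on the schema.

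Section~\ref{sec:prelim} fixes the notation and sorts relations into three types. Section~\ref{sec:switch} constructs switches and derives the results on categoricity and counting. Section~\ref{sec:query} deals with queries. Earlier work is discussed in Section~\ref{sec:related}, and Section~\ref{sec:concl} lists what remains open. Two technical proofs are deferred to the appendix.

\section{Preferred Repairs and Functional Dependencies}\label{sec:prelim}

\subsection{Preliminaries and Notation}

\subsubsection*{Databases}

A \emph{schema} $S$ consists of finitely many relation symbols $R$, each with a finite attribute set $U_R$ and a set $\Delta_R$ of FDs. We drop the index $R$ when it is clear. A \emph{database} is a finite set of facts, and $f[A]$ is the value of the fact $f$ at the attribute $A$.

For $X\subseteq U$, let $\cl(X)$ be the set of attributes that $X$ determines under $\Delta$. The set $X$ is \emph{closed} if $\cl(X)=X$, and a \emph{superkey} if $\cl(X)=U$. Closed sets are closed under intersection, and two sets of FDs are equivalent iff they have the same closed sets \cite{ahv}.

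The \emph{agree set} of two $R$-facts is $\ag(f,g)=\{A\mid f[A]=g[A]\}$. The facts \emph{conflict}, i.e.\ together violate $\Delta$, iff $\ag(f,g)$ is not closed. A \emph{repair} is a maximal independent set of the resulting \emph{conflict graph}.

\subsubsection*{Priorities}

A \emph{prioritized graph} is a finite graph with an acyclic relation $\succ$ that relates only adjacent vertices. The relation need not be transitive. We read $f\succ g$ as ``$f$ beats $g$''. A \emph{prioritized database} $(I,\succ)$ is a database with such a relation on its conflict graph.

Let $J\neq J'$ be independent sets. We call the vertices of $J\setminus J'$ \emph{removed} and those of $J'\setminus J$ \emph{added}. The set $J'$ \emph{improves} $J$ if every removed vertex is beaten by an added one. An independent set $J$ is
\begin{itemize}
\item a \emph{g-repair} (globally optimal) if nothing improves it;
\item a \emph{p-repair} (Pareto-optimal) if every vertex outside $J$ has a neighbour in $J$ that it does not beat.
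\end{itemize}
Every g-repair is a p-repair, every p-repair is a repair, and a g-repair always exists \cite{scm}. We let $*$ range over $\{p,g\}$. Directly from the definitions, the $*$-repairs of a disjoint union of graphs are the unions of $*$-repairs of these graphs.

\subsubsection*{Queries}

A \emph{conjunctive query} is a finite set of atoms with constants and existentially quantified variables. It is \emph{self-join-free} if no relation symbol occurs twice. A \emph{UCQ} is a finite disjunction of conjunctive queries. Homomorphisms fix constants.

The problem $\Cert_*(S,Q)$ asks whether all $*$-repairs of a given prioritized database satisfy $Q$, and $\Poss_*(S,Q)$ asks whether at least one does. The schema and the query are always fixed. Unless stated otherwise, reductions are polynomial-time many-one reductions.

\subsection{Three Types of Relations}

\begin{definition}
A relation has \textbf{type 1} if $\Delta$ is equivalent to at most one FD. Otherwise, it has \textbf{type 2} if $\Delta$ is equivalent to two keys $\{X\to U,\ Y\to U\}$, and \textbf{type 3} if not. The type of a schema is the largest type of its relations.

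We write $\M_R$ for the family of minimal non-closed subsets of $U_R$, and $K_R$ for their intersection ($K_R=U_R$ if there are none).
\end{definition}

Intuitively, conflicts never concern the attributes in $K_R$, since conflicting facts agree on them. We will often use that every proper subset of a member of $\M$ is closed.

We rely on the following result.

\begin{theorem}[\cite{fkk}]\label{thm:fkk}
For a schema of type 1 or 2, it can be decided in polynomial time whether a given subset of a prioritized database is a g-repair.
\end{theorem}

For every schema, the definitions show that this test is in coNP, and that the test for p-repairs is in P.

\begin{lemma}\label{lem:cases}
If $R$ is not of type 1, then either $|\M|\geq2$ or case (a) below applies. If $R$ has type 3, then one of (a)--(d) applies.
\begin{itemize}
\item[(a)] $\M=\{K\}$, and some non-closed set $Y$ contains $\cl(K)$.
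\item[(b)] $\M=\{X,Y\}$, and $X\cup Y$ is not a superkey.
\item[(c)] $\M=\{X,Y\}$, and $X\cup Y$ is a superkey while $X$ is not.
\item[(d)] $|\M|\geq 3$.
\end{itemize}
\end{lemma}
\begin{proof}
If $\M=\emptyset$, then $\Delta$ is trivial. If $\M=\{K\}$ and (a) fails, the non-closed sets are exactly those that contain $K$ but not $\cl(K)$. Then $\Delta$ is equivalent to $K\to\cl(K)$. Finally, let $\M=\{X,Y\}$. If (b) fails and (c) fails for both ways of naming the two sets, then both are superkeys. The non-closed sets are then the proper subsets of $U$ that contain $X$ or $Y$, so $\Delta$ is equivalent to two keys.
\end{proof}

\begin{example}
Over the attributes $A,B,C$, the four cases are illustrated by $\{\emptyset\to A,\ B\to C\}$, by $\{A\to B,\ B\to A\}$, by $\{A\to B,\ B\to C\}$, and by $\{AB\to C,\ AC\to B,\ BC\to A\}$, respectively.
\end{example}

For type 1, priorities can be eliminated in advance. This is essentially known \cite{scm,klp17}.

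\begin{lemma}\label{lem:prune}
Let $S$ have type 1. From $(I,\succ)$ one can compute in polynomial time a database $I_*\subseteq I$ whose repairs are the $*$-repairs of $(I,\succ)$, as well as the number of these repairs.
\end{lemma}
\begin{proof}
Consider a relation with the FD $X\to Y$. Group its facts into $X$-clusters and $XY$-clusters, according to their values on $X$ and on $X\cup Y$. Conflicts stay inside $X$-clusters, and the repairs of an $X$-cluster are its $XY$-clusters. Such a repair is a g-repair iff no other $XY$-cluster of the same $X$-cluster improves it. Thus we can test in polynomial time which $XY$-clusters are $*$-repairs of their $X$-cluster, and each $X$-cluster has at least one. Delete all others. The number of repairs is then a product over the $X$-clusters.
\end{proof}

\section{Encoding Formulas by Preferred Repairs}\label{sec:switch}

\subsection{Definitions and Basic Results}

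Throughout this section, $R$ is a fixed relation of type 2 or 3 and $A$ is an attribute outside $K_R$. Such an attribute exists because $\M_R\neq\emptyset$.

\begin{definition}
Let $\Theta$ be a finite set. A \textbf{$*$-switch} for $\Theta$ is a prioritized database over $R$ with two distinguished facts $\tau_0,\tau_1$ such that
\begin{enumerate}
\item its $*$-repairs are pairwise different sets $J_0$ and $J_\theta$ ($\theta\in\Theta$);
\item $\tau_0\in J_0$, and no fact of any $J_\theta$ agrees with $\tau_0$ on $A$;
\item $\tau_1\in J_\theta$ for all $\theta\in\Theta$, and no fact of $J_0$ agrees with $\tau_1$ on $A$.
\end{enumerate}
\end{definition}

Intuitively, $J_0$ is the default repair. The last two conditions allow a query to detect, by looking at the attribute $A$, whether the default was chosen.

For a CNF formula $\psi(\bar x,\bar y)$, let $\Theta(\psi)$ be the set of assignments $\theta$ to $\bar x$ for which $\psi(\theta,\bar y)$ is unsatisfiable. Deciding whether $\Theta(\psi)\neq\emptyset$ is $\Sigma_2^P$-complete. We treat clauses as sets of literals and assume that formulas have at least one clause and no empty clause. We also assume that $\psi$ contains a clause $y_1\lor\neg y_1$ with $y_1$ in $\bar y$. Adding such a clause for a new variable does not change $\Theta(\psi)$.

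\begin{theorem}\label{thm:switch}
\begin{enumerate}
\item From a 3-CNF formula $\varphi$ one can compute in polynomial time a prioritized database that is both a p-switch and a g-switch for the set of models of $\varphi$.
\item If $R$ has type 3, then from a CNF formula $\psi(\bar x,\bar y)$ one can compute in polynomial time a g-switch for $\Theta(\psi)$.
\end{enumerate}
\end{theorem}

The next three subsections prove the theorem. In each of them we build a prioritized graph and \emph{realize} it: we give one $R$-fact for each vertex, so that two facts conflict iff their vertices are adjacent. A vertex is \emph{private} if no other fact agrees with its fact on $A$. All constructions evidently take polynomial time.

\subsection{Joins of Cliques}\label{sec:join}

We start with case (a) of Lemma~\ref{lem:cases}, using variants of constructions from \cite{scm,klp17}. Our graphs have three \emph{parts} $P_0=\{\tau_0\}$, $P_1$ and $P_2$. Vertices in different parts are adjacent, and each part induces a disjoint union of cliques.

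To realize such a graph, give all facts the same value on $K$. Let the attributes in $\cl(K)\setminus K$ hold the name of the part, those in $Y\setminus\cl(K)$ the name of the clique, and all others the name of the vertex. The agree set of two vertices is then $K$ if they lie in different parts, $Y$ if they lie in the same clique, and $\cl(K)$ otherwise. So the graph is realized, and $\tau_0$ is private.

In both constructions, $\tau_0$ beats all of $P_2$, and every vertex of $P_2$ beats a vertex $\tau_1\in P_1$ that forms a clique by itself. Nothing beats $\tau_0$, so $J_0=\{\tau_0\}$ is a g-repair. No subset of $P_2$ is a p-repair. An improvement of a repair $J\subseteq P_1$ must lie in $P_2$ and must beat every vertex of $J$.

For $\varphi$, let $P_1$ also contain a clique $\{x,\neg x\}$ for each variable. Let $P_2$ be a single clique with one vertex for each clause, which beats all literals that are not in the clause. The repairs inside $P_1$ are the sets $J_\theta$ consisting of $\tau_1$ and the literals true under an assignment $\theta$. If $\theta$ falsifies a clause, the vertex of this clause beats all of $J_\theta$, so $J_\theta$ is not a p-repair. Otherwise $J_\theta$ has no improvement.

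For $\psi$, let $P_1$ contain, besides $\tau_1$, a clique $\{x,\neg x\}$ for each $x$ in $\bar x$ and a one-vertex clique for each clause. Let $P_2$ contain a clique $\{v',(\neg v)'\}$ for each variable $v$ of $\bar x,\bar y$. For a literal $\ell$, the vertex $\ell'$ beats the clauses containing $\ell$, and also the vertex $\ell$ if there is one. The repairs inside $P_1$ are the sets $J_\theta$ consisting of $\tau_1$, the clauses, and the literals true under an assignment $\theta$ to $\bar x$. An improvement of $J_\theta$ is the same as a consistent set of literals that extends $\theta$ and meets every clause. Hence $J_\theta$ is a g-repair iff $\theta\in\Theta(\psi)$.

This proves Theorem~\ref{thm:switch} in case (a).

\subsection{Rings}\label{sec:ring}

Next we prove part 1 of Theorem~\ref{thm:switch} when $|\M|\geq2$, and part 2 in case (b).

\begin{definition}
An \textbf{option graph} is a finite digraph whose nodes, called \textbf{options}, are partitioned into blocks $B_1,\dots,B_N$ with $B_1=\{o_1\}$. No arc lies inside a block, and no option has two arcs into the same block. Some options other than $o_1$ may be declared \textbf{doubled}.

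Its \textbf{ring} has the following vertices, each with a left and a right coordinate. Indices are taken modulo $N$, and $\bullet$ denotes a coordinate that no other vertex has.
\[
\begin{array}{lll}
a_i:(u_i,w_i) \qquad & c_i:(\bullet,v_i) & \text{option } o\in B_i:(u_i,o)\\
e_i:(p_i,w_i) & z_i:(u_i,v_{i+1}) \qquad & \text{arc } o\to o' \text{ with } o'\in B_i:(u_i,o)\\
d_i:(p_i,v_i) & r_o:(\bullet,o) &
\end{array}
\]
A doubled option has two \textbf{copies} with the same pair of coordinates. All other pairs are distinct. Two vertices are adjacent iff they agree in exactly one coordinate. The priorities are
\[
a_i\succ e_i\succ d_i\succ c_i,\qquad a_i\succ z_i\succ d_{i+1},\qquad z_i\succ o\succ r_o\quad(o\in B_i),
\]
where $o$ stands for each of its copies. Moreover, $a_i$ beats every arc into $B_i$. Finally, an arc may beat some copies of its two ends, as specified in each application. We put $\tau_0=r_{o_1}$ and $\tau_1=c_1$.
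\end{definition}

The priority relation is acyclic, because it descends through four layers: the $a_i$; the $e_i$, $z_i$ and arcs; the $d_i$ and options; the $c_i$ and $r_o$.

To realize a ring, choose different $X,Y\in\M$ with $A\notin Y$. Give all facts the same value on $X\cap Y$. Let $X\setminus Y$ hold the left coordinate, $Y\setminus X$ the right coordinate, $\cl(X\cup Y)\setminus(X\cup Y)$ the pair, and all other attributes the name of the vertex. Adjacent vertices have agree set $X$ or $Y$. Vertices without a common coordinate have the closed agree set $X\cap Y$. Two copies have the closed agree set $\cl(X\cup Y)$, and in case (b) they are different facts. Thus rings without doubled options can be realized whenever $|\M|\geq2$, and all rings can be realized in case (b). The facts $\tau_0$ and $\tau_1$ agree with other facts only inside $Y$, so they are private.

A \emph{selection} $\sigma$ picks one option from each block. We define
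\begin{align*}
J_0&=\{a_i,d_i\mid i\leq N\}\cup\{r_o\mid o\text{ an option}\},\\
J_\sigma&=\{e_i,c_i\mid i\leq N\}\cup\{\text{copies of selected options}\}\cup\{r_o\mid o\text{ not selected}\}.
\end{align*}
These sets are repairs, with $\tau_0\in J_0\setminus J_\sigma$ and $\tau_1\in J_\sigma\setminus J_0$. Intuitively, each block takes either its default $a_i$ or an option, and $z_i$ forces block $i+1$ to leave the default whenever block $i$ does. Note that an improvement of $J_\sigma$ removes the copies of an option together, since a vertex that beats one copy is adjacent to both.

\begin{lemma}\label{lem:ring}
\begin{enumerate}
\item $J_0$ is a g-repair, and every other p-repair has the form $J_\sigma$.
\item Let $J'$ improve $J_\sigma$. Suppose that, for every removed option $o\in B_i$, the set $J'$ contains $z_i$ or an arc into $o$. Then $J'$ contains all arcs of a directed cycle of removed options.
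\end{enumerate}
\end{lemma}
\begin{proof}
(1) An improvement of $J_0$ keeps every $a_i$, as nothing beats it. So it contains no $e_i$, no $z_i$ and no option, and therefore keeps every $d_i$ and $r_o$. As $J_0$ is maximal, it has no improvement.

Let $J$ be a p-repair. The only neighbours that $a_i$ does not beat are the options in $B_i$. Hence $J$ contains either $a_i$ or exactly one of these options, with all its copies by maximality. Consequently, $J$ contains no $z_i$ and no arc. The condition on p-repairs now gives, in turn,
\[
e_i\in J\iff a_i\notin J,\quad d_i\in J\iff e_i\notin J,\quad c_i\in J\iff d_i\notin J,\quad r_o\in J\iff o\notin J.
\]
Suppose that $a_i\notin J$ and $a_{i+1}\in J$. The neighbours of $z_i$ in $J$ are then $d_{i+1}$ and the copies of an option in $B_i$. But $z_i$ beats all of them, a contradiction. So $J$ contains all of the $a_i$ or none of them, i.e.\ $J=J_0$ or $J=J_\sigma$ for some $\sigma$.

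(2) For each $i$, the set $J'$ contains the selected option of $B_i$, or $z_i$, or an arc into $B_i$. All of these have left coordinate $u_i$. Hence $J'$ contains no $a_i$ and no unselected option. It follows that $e_i$ is kept, so $d_i\notin J'$, so $c_i$ is kept, so $z_{i-1}\notin J'$. Likewise, $r_o$ is kept for every unselected $o$.

Thus only selected options are removed. At least one is removed, because $J_\sigma$ is maximal. For every removed option $o'$, the set $J'$ contains an arc $o\to o'$. This arc is adjacent to $r_o$, so $o$ is selected. It is also adjacent to $o$, so $o$ is removed. Following such arcs backwards yields the cycle.
\end{proof}

We first encode $\varphi$. Besides $B_1$, take a block $\{x,\neg x\}$ for each variable. For each clause, take a block whose options are the assignments to its variables that satisfy it. Draw an arc $o\to\ell$ whenever such an assignment $o$ makes the literal $\ell$ false. No option is doubled, and every arc beats both of its ends.

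Call a selection \emph{coherent} if no arc joins two selected options. Coherent selections correspond bijectively to the models of $\varphi$.

\begin{lemma}\label{lem:ringnp}
If $\sigma$ is coherent, then $J_\sigma$ is a g-repair. Otherwise, $J_\sigma$ is not a p-repair.
\end{lemma}
\begin{proof}
An arc between selected options beats both of its neighbours in $J_\sigma$. This gives the second claim.

Let $\sigma$ be coherent and suppose that $J'$ improves $J_\sigma$. Assume that $J'$ contains an arc $o\to\ell$ with $o$ selected, say $\ell\in B_i$. Then the selected literal of $B_i$ is removed. Every vertex that beats this literal has left coordinate $u_i$, so the added vertex that beats it is the arc itself. Hence $\ell$ is selected, contradicting coherence.

So a removed option is never beaten by an added arc that leaves it, and Lemma~\ref{lem:ring}(2) applies. But the option graph has no directed cycle.
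\end{proof}

This completes the proof of part 1 of Theorem~\ref{thm:switch}.

To encode $\psi$, we adapt the familiar reductions from satisfiability to paths with forbidden pairs or transitions \cite{gmo,szeider}. Let $\psi$ have $n$ variables and clauses $C_1,\dots,C_m$. The options are
\begin{itemize}
\item \emph{junctions} $s_0,\dots,s_{n+m-1}$, where $s_{n+m}=s_0=o_1$;
\item two options $\ell^\circ$ and $\ell$ for each literal $\ell$;
\item a doubled \emph{crossing} $(j,\ell)$ for each $\ell\in C_j$.
\end{itemize}
For each literal $\ell$ of the $k$-th variable, there is a \emph{red segment}
\[
s_{k-1}\to\ell^\circ\to\ell\to(j_1,\neg\ell)\to\dots\to(j_r,\neg\ell)\to s_k
\]
through all crossings of the opposite literal. For each $\ell\in C_j$, there is a \emph{blue segment} $s_{n+j-1}\to(j,\ell)\to s_{n+j}$. The blocks are the sets $\{x,\neg x\}$ for $x$ in $\bar x$, and singletons for all other options. This is an option graph, and its selections are just the assignments $\theta$ to $\bar x$.

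An option that is not a crossing is beaten by all arcs into it. A crossing has one incoming and one outgoing arc of each colour. Its first copy is beaten by the incoming red arc and the outgoing blue arc. Its second copy is beaten by the incoming blue arc and the outgoing red arc. Arcs beat nothing else.

Thus an incoming and an outgoing arc of a crossing together beat both copies iff they have the same colour.

\begin{lemma}\label{lem:ringsigma}
$J_\theta$ has an improvement iff $\psi(\theta,\bar y)$ is satisfiable.
\end{lemma}
\begin{proof}
\fbox{$\Longrightarrow$} Let $J'$ improve $J_\theta$. The two outgoing arcs of a crossing are adjacent, and each beats only one copy. So the hypothesis of Lemma~\ref{lem:ring}(2) holds, and $J'$ contains the arcs of a directed cycle of removed options. At a crossing on this cycle, $J'$ contains one incoming and one outgoing arc, and hence no other neighbour of the crossing. These two arcs must beat both copies, so they have the same colour.

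Consequently, the cycle consists of whole segments, one between any two consecutive junctions. Its red segments define an assignment, which extends $\theta$ because the cycle visits only selected options. Its blue segment for $C_j$ visits some $(j,\ell)$. A cycle visits no node twice, so it does not use the red segment of $\neg\ell$. Thus $\ell$ is true, and the assignment satisfies $\psi$.

\fbox{$\Longleftarrow$} Take a model of $\psi$ that extends $\theta$. The red segments of its true literals, together with the blue segment of one true literal from each clause, form a cycle of selected options. The arcs of this cycle are pairwise non-adjacent. Their neighbours in $J_\theta$ are the copies of the options on the cycle, and each such copy is beaten by one of them. Exchanging these copies for the arcs improves $J_\theta$.
\end{proof}

Lemmas~\ref{lem:ring} and~\ref{lem:ringsigma} prove part 2 of Theorem~\ref{thm:switch} in case (b).

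\subsection{Circuits}\label{sec:circuit}

In cases (c) and (d) we cannot double options. On the other hand, we can realize graphs with branching, provided that the branch points are far apart.

\begin{definition}
Let $H$ be a simple graph of maximum degree at most 3 in which some pairwise disjoint triangles are \textbf{marked}. The \textbf{stretching} of $H$ replaces each edge outside the marked triangles by a path with 11 edges, called a \textbf{thread}.
\end{definition}

\begin{lemma}\label{lem:realize}
In cases (c) and (d), the stretching of $H$ can be realized in polynomial time so that all vertices of degree one are private.
\end{lemma}

The proof is in the appendix. We now write $f\to g$ for an edge with $f\succ g$, and call $f$ a \emph{predecessor} of $g$. A vertex is \emph{plain} if all its edges are oriented in this way. Every p-repair obeys the \emph{NOR rule}: it contains a plain vertex iff it contains none of the predecessors of that vertex.

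Under the NOR rule, the following gates compute what their names say. They have inputs $u,u'$, outputs $w,w'$, and inner vertices $n,n'$ of their own.
\[
\begin{array}{ll}
\text{NOT:}\quad u\to w & \text{OR:}\quad u\to n,\ \ u'\to n,\ \ n\to w\\
\text{COPY:}\quad u\to n,\ \ n\to w,\ \ n\to w'\qquad & \text{AND:}\quad u\to n,\ \ u'\to n',\ \ n\to w,\ \ n'\to w
\end{array}
\]
Each vertex will be an input of at most one gate. The graph $H$ for $\psi$ has five ingredients.
\begin{enumerate}
\item A tree of COPY gates turns a vertex $k$ into copies $\tau_1$, $k'$, and $k_v$ for each variable $v$. A NOT gate leads from $k'$ to $\tau_0$.
\item For each $x$ in $\bar x$ there is an edge $k_x\to z_x$ and a marked triangle with edges $x\to z_x$, $z_x\to b_x$ and an unoriented edge $\{x,b_x\}$. A COPY gate and a NOT gate produce from $x$ a copy $[x]$ and a negated copy $[\neg x]$.
\item For each $y$ in $\bar y$ there is a marked triangle with edges $k_y\to[y]$, $k_y\to[\neg y]$ and $[y]\to[\neg y]$.
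\item The \emph{evaluator}, made of COPY, OR and AND gates, computes $\psi$ as a monotone function of the \emph{literal vertices} $[\ell]$. Its output is $o$.
\item There is an edge $\{o,k\}$.
\end{enumerate}
All degrees are at most 3, and $\tau_0,\tau_1$ have degree one.

Now stretch $H$, and orient each thread like the edge it replaces. Threads have odd length, so the gates still work. The thread for $\{o,k\}$ consists of an edge $o\to s$, an unoriented edge $\{s,t\}$, and a directed path of nine edges from $t$ to $k$. Thus $k$ computes the negation of $t$.

The priority relation is acyclic, and only $s$, $t$ and the vertices $x$, $b_x$ are not plain. We define the following sets by listing their non-plain vertices. The plain ones are determined by the NOR rule.
\begin{itemize}
\item $J_0$ contains $t$ and every $x$.
\item For an assignment $\theta$ to $\bar x$, the set $J_\theta$ contains $s$, every $x$ that is true under $\theta$, and $b_x$ for every false $x$.
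\end{itemize}
The set $J_0$ is clearly independent. The set $J_\theta$ contains all copies of $k$, and hence no $z_x$, $[y]$ or $[\neg y]$. Because of the clause $y_1\lor\neg y_1$, it does not contain $o$. So $J_\theta$ is independent too. Note that $\tau_0\in J_0\setminus J_\theta$ and $\tau_1\in J_\theta\setminus J_0$.

Intuitively, an improvement of $J_\theta$ must replace $s$ by $t$. This frees the vertices $[y]$ and $[\neg y]$, but it is only allowed if they are used to turn on $o$, the only vertex that beats $s$.

\begin{lemma}\label{lem:circuit}
$J_0$ is a g-repair, and every other p-repair has the form $J_\theta$. Moreover, $J_\theta$ has an improvement iff $\psi(\theta,\bar y)$ is satisfiable.
\end{lemma}
\begin{proof}
Let $J$ be a p-repair. The only neighbour that $t$ does not beat is $s$, so $J$ contains exactly one of them. Likewise, it contains exactly one of $x$ and $b_x$. If $s\in J$, then $J=J_\theta$ for some $\theta$. If $t\in J$, then $k_x\notin J$. In that case $x\notin J$ would put both $z_x$ and $b_x$ in $J$, which is impossible. So $J=J_0$.

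Next, let $J$ be $J_0$ or some $J_\theta$, and let $J'$ improve $J$. Call a vertex \emph{fixed} if it is neither removed nor added. A plain vertex whose predecessors are fixed is itself fixed. Indeed, removing it requires an added predecessor, and if it is outside $J$, then it has a predecessor in $J$, which is kept.

If $t$ and all $x$ were fixed, then all plain vertices would be fixed. Then $s$ and the $b_x$ could not be removed. They could not be added either, since $s\notin J$ implies $t\in J$, and $b_x\notin J$ implies $x\in J$. This would give $J'=J$. Hence
\begin{equation}\label{eq:notfixed}
\text{$t$ or some $x$ is not fixed.}
\end{equation}
Nothing beats $t$ or any $x$, so they are never removed. It follows that $J_0$ has no improvement. It remains to prove the last claim, so let $J=J_\theta$.

\fbox{$\Longrightarrow$} Let $J'$ improve $J$. Adding $x$ would remove $b_x$, which requires adding $z_x$, a neighbour of $x$. So every $x$ is fixed, and with it $[x]$ and $[\neg x]$. By (\ref{eq:notfixed}), $t$ is added. Hence $s$ is removed and $o\in J'$.

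Extend $\theta$ by making $y$ true iff $[y]\in J'$. Since $[y]$ and $[\neg y]$ are adjacent and lie outside $J$, every literal vertex in $J\cup J'$ belongs to a true literal. Let $\val$ be the evaluation of the evaluator under this assignment, following the NOR rule.

Call the literal vertices and gate outputs of the evaluator \emph{positive}, call its inner gate vertices \emph{negative}, and alternate along its threads. Every edge in the gates of the evaluator then joins a positive and a negative vertex. We show by induction along $\succ$ that
\begin{itemize}
\item a positive vertex $v\in J\cup J'$ has $\val(v)=1$;
\item a negative vertex $v\notin J\cap J'$ has $\val(v)=0$.
\end{itemize}
We have just seen this for literal vertices. If another positive vertex lies in $J\cup J'$, then none of its predecessors lies in $J\cap J'$, so they all have value~0. A negative vertex outside $J$ has a predecessor in $J$, and a removed one has a predecessor in $J'$. In both cases this predecessor has value~1. This completes the induction. Thus $\val(o)=1$, i.e.\ the assignment satisfies $\psi$.

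\fbox{$\Longleftarrow$} Take a model of $\psi$ that extends $\theta$. Let $J'$ contain $t$ but not $s$, and agree with $J$ on all $x$, $b_x$ and $z_x$. Let it contain those of $[y]$ and $[\neg y]$ that are true in the model. Determine all remaining vertices by the NOR rule.

Then $J'$ contains no copy of $k$, so it is independent, and it contains $o$. The removed vertex $s$ is beaten by the added vertex $o$. Every other removed vertex is one that was determined by the NOR rule, so it has a predecessor in $J'$. This predecessor is not in $J$, because $J$ is independent. Hence $J'$ improves $J$.
\end{proof}

Lemmas~\ref{lem:realize} and~\ref{lem:circuit} cover cases (c) and (d). By Lemma~\ref{lem:cases}, Theorem~\ref{thm:switch} is now proved.

\subsection{Uniqueness and Counting}

The class $\#{\cdot}\mathrm{coNP}$ consists of the functions that count the polynomially long witnesses of a coNP predicate \cite{dhk}. We call a function $N$ \emph{complete} for a counting class if it belongs to the class and every function in the class has the form $w\mapsto N(F(w))-1$, with $F$ computable in polynomial time.

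\begin{theorem}\label{thm:cat}
For a schema $S$, the complexity of deciding whether there is exactly one g-repair, and of counting the g-repairs, is as follows.
\[
\begin{array}{c|ll}
\text{type of } S & \text{uniqueness} & \text{counting}\\ \hline
1 & \text{in P} & \text{in FP}\\
2 & \text{coNP-complete} & \#\text{P-complete}\\
3 & \Pi_2^P\text{-complete} & \#{\cdot}\text{coNP-complete}
\end{array}
\]
\end{theorem}
\begin{proof}
The first row follows from Lemma~\ref{lem:prune}. Uniqueness fails iff there are two different g-repairs. Testing a g-repair is in P for type 2, by Theorem~\ref{thm:fkk}, and in coNP for type 3. This gives all upper bounds.

For the lower bounds, leave all relations empty except one of the largest type. A g-switch for $\Theta$ has $1+|\Theta|$ g-repairs. By the Cook--Levin construction, every $\#$P function counts the models of a 3-CNF formula computable in polynomial time. Similarly, every $\#{\cdot}\mathrm{coNP}$ function has the form $|\Theta(\psi)|$. Now apply Theorem~\ref{thm:switch}.
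\end{proof}

\section{Answering Queries}\label{sec:query}

\subsection{The Rank of a Query}

A UCQ is in \emph{normal form} for $S$ if
\begin{itemize}
\item each disjunct is consistent when read as a database;
\item no disjunct has a homomorphism into a proper subset of itself;
\item there is no homomorphism from one disjunct to another.
\end{itemize}
Every UCQ can be brought into normal form without changing its value on consistent databases \cite{ahv}. One chases each disjunct with the FDs, drops it if the chase fails, minimizes it, and finally drops redundant disjuncts. A self-join-free conjunctive query is already in normal form.

\begin{definition}
Let $Q$ be in normal form. A variable is \textbf{lone} if it occurs only once in its disjunct. An $R$-atom $\alpha$ of $Q$ is \textbf{exposed} at $A$ if $A\notin K_R$ and $\alpha[A]$ is not a lone variable. The \textbf{rank} of $Q$ is the largest type of a relation that has an exposed atom, and 1 if no atom is exposed.
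\end{definition}

Intuitively, an exposed atom inspects an attribute on which conflicting facts may differ.

\begin{example}\label{ex:rank}
Extend Example~\ref{ex:seats} to $\mathit{Seat}(\mathit{flight},\mathit{passenger},\mathit{seat})$, where a flight together with either of the other attributes determines the third. This relation has type 2, and $K=\{\mathit{flight}\}$. The query $\exists p,s\ \mathit{Seat}(\mathit{f17},p,s)$ has rank 1, while $\exists f,s\ \mathit{Seat}(f,\mathit{ann},s)$ has rank 2. Now add an attribute $\mathit{meal}$ that occurs in no FD. The relation falls under case (b), and the second query gets rank 3, although it ignores the meal.
\end{example}

\begin{theorem}\label{thm:query}
Let $S$ be a schema and let $Q$ be a UCQ in normal form.
\begin{enumerate}
\item If $Q$ has rank 3, then $\Cert_g(S,Q)$ is $\Pi_2^P$-complete and $\Poss_g(S,Q)$ is $\Sigma_2^P$-complete.
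\item If $Q$ has rank 2, then $\Cert_g(S,Q)$ is coNP-complete and $\Poss_g(S,Q)$ is NP-complete.
\item If $Q$ has rank 2 or 3, then $\Cert_p(S,Q)$ is coNP-complete and $\Poss_p(S,Q)$ is NP-complete.
\item If $Q$ has rank 1, then $\Poss_*(S,Q)$ is in P. Moreover, $\Cert_*(S,Q)$ is equivalent to deciding whether a UCQ $Q^\key$ holds in all repairs of a database with one primary key per relation and no priorities. The query $Q^\key$ is computable from $S$ and $Q$, and it is a self-join-free conjunctive query if $Q$ is one.
\end{enumerate}
\end{theorem}

Koutris and Wijsen \cite{kw} proved that, for every self-join-free conjunctive query, certainty under primary keys is in P or coNP-complete, and that it is decidable which is the case. Together with Theorem~\ref{thm:query}, this gives the following.

\begin{corollary}\label{cor:sjf}
For every schema $S$ and every self-join-free conjunctive query $q$, the problem $\Cert_g(S,q)$ is in P, coNP-complete or $\Pi_2^P$-complete, and $\Cert_p(S,q)$ is in P or coNP-complete. The applicable case can be computed from $S$ and $q$.
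\end{corollary}

\subsection{Upper Bounds}

Let $S_Q$ be obtained from $S$ by dropping the FDs of all relations without exposed atoms. The type of $S_Q$ is the rank of $Q$.

\begin{lemma}\label{lem:drop}
$\Cert_*(S,Q)$ and $\Cert_*(S_Q,Q)$ reduce to each other, and so do $\Poss_*(S,Q)$ and $\Poss_*(S_Q,Q)$.
\end{lemma}
\begin{proof}
Suppose that $R$ has no exposed atom. Then $Q$ depends on the $R$-facts only through their projection on $K_R$. Every repair has the same projection as the whole relation, because each omitted fact conflicts with a retained one, and conflicting facts agree on $K_R$. Also, $*$-repairs are formed relation by relation. So we may drop the FDs and priorities of $R$ without changing the answers. Conversely, given a database over $S_Q$, we replace each such relation by one of its repairs under $S$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $S$ have type 1 and let $Q$ be a UCQ. One can compute a UCQ $Q^\key$ over a schema with one primary key per relation such that, for ordinary repairs, certainty of $Q$ and certainty of $Q^\key$ reduce to each other. If $Q$ is a self-join-free conjunctive query, then so is $Q^\key$.
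\end{lemma}

The proof, which splits each relation in two, is in the appendix.

\begin{proof}[Proof of the upper bounds and of part 4 of Theorem~\ref{thm:query}]
By Lemma~\ref{lem:drop}, we may assume that the type of $S$ is the rank of $Q$. To establish possibility or to refute certainty, guess a set of facts, test that it is a $*$-repair, and evaluate $Q$. The test is in P for $*=p$, in P for $*=g$ and rank 2, and in coNP in general. This gives membership in parts 1--3.

For rank 1, Lemma~\ref{lem:prune} reduces both problems to their versions for ordinary repairs. Conversely, ordinary repairs are the $*$-repairs for the empty priority relation. So Lemma~\ref{lem:key} gives the claim on certainty. Finally, $Q$ holds in some repair of $I_*$ iff some disjunct has a consistent homomorphic image in $I_*$. This can be tested in polynomial time.
\end{proof}

\subsection{Lower Bounds}

We attach a switch to an exposed atom. The remaining atoms of its disjunct become facts of lowest priority, which do not disturb the switch.

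\begin{lemma}\label{lem:append}
Let $(I,\succ)$ be a prioritized database and let $E$ be a consistent database disjoint from $I$. Extend $\succ$ to $I\cup E$ by letting each fact of $I$ beat all facts of $E$ that conflict with it. Then the $*$-repairs of $I\cup E$ are the sets
\[
J^+=J\cup\{e\in E\mid e\text{ conflicts with no fact of }J\},
\]
where $J$ is a $*$-repair of $I$.
\end{lemma}
\begin{proof}
Facts of $E$ beat nothing. So every p-repair has the form $J^+$ for a consistent $J\subseteq I$. A fact of $I$ beats all its neighbours in $E$, so $J^+$ is a p-repair iff $J$ is one.

Suppose that $J'$ improves $J$. Add to $J'$ those facts of $J^+\cap E$ that conflict with no fact of $J'$. The result improves $J^+$, since every other fact of $J^+\cap E$ is beaten by a fact of $J'\setminus J$.

Conversely, let $L$ improve $J^+$. If $L\cap I=J$, then $L\subsetneq J^+$, which is impossible for an improvement. Hence $L\cap I\neq J$. As facts of $E$ beat nothing, $L\cap I$ improves $J$.
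\end{proof}

\begin{lemma}\label{lem:attach}
Let $Q$ be in normal form, with an $R$-atom that is exposed at $A$. From a prioritized database $(I,\succ)$ over $R$ and a fact $\tau\in I$, one can compute in polynomial time a prioritized database whose $*$-repairs $J^+$ correspond bijectively to the $*$-repairs $J$ of $(I,\succ)$, such that
\begin{enumerate}
\item if $\tau\in J$, then $J^+\models Q$;
\item if no fact of $J$ agrees with $\tau$ on $A$, then $J^+\not\models Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha$ be the exposed atom and let $q$ be its disjunct. We read $q$ as a database, with its variables as values different from the constants of $Q$.

Rename the values of $I$ injectively, column by column. In column $B$, the value $\tau[B]$ becomes $\alpha[B]$. Every other value becomes a \emph{new} value, which occurs neither in $Q$ nor in another column. Agree sets are preserved, and $\tau$ becomes $\alpha$. Every other fact of $I$ contains a new value. So $E=q\setminus\{\alpha\}$ is consistent and disjoint from $I$, and we apply Lemma~\ref{lem:append}.

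(1) For $f\in J$ and an $R$-fact $e\in E$, we have $\ag(f,e)=\ag(f,\alpha)\cap\ag(\alpha,e)$. If $\alpha\in J$, both sets on the right are closed, and hence so is $\ag(f,e)$. Thus $q\subseteq J^+$.

(2) Let $\alpha'$ be $\alpha$ with a fresh variable $z$ at the attribute $A$, and let $q'=E\cup\{\alpha'\}$. Send the new values of column $A$ to $z$, send the new values of any other column $B$ to $\alpha[B]$, and fix all other values. By assumption, this maps every fact of $J$ to $\alpha'$. So it maps $J^+$ into $q'$. Moreover, sending $z$ to $\alpha[A]$ gives a homomorphism $\pi$ from $q'$ to $q$.

Suppose that some disjunct of $Q$ holds in $J^+$. Then it has a homomorphism $h$ into $q'$, and thus one into $q$. By normal form, this disjunct is $q$ itself, and $\pi(h(q))=q$. Since $q$ and $q'$ have equally many atoms, $h(q)=q'$. Hence every variable of $q'$ is the image of a variable of $q$. But $\alpha[A]$ is not a lone variable, so $q'$ contains all variables of $q$ as well as $z$. This is a contradiction.
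\end{proof}

\begin{proof}[Proof of the lower bounds of Theorem~\ref{thm:query}]
Choose an $R$-atom that is exposed at some $A$, where the type of $R$ is the rank of $Q$. Take a $*$-switch for $\Theta$ with respect to $R$ and $A$, and apply Lemma~\ref{lem:attach}.

With $\tau=\tau_0$, the query holds in $J_0^+$ and in no $J_\theta^+$. So it is certain iff $\Theta=\emptyset$. With $\tau=\tau_1$, it holds in every $J_\theta^+$ and not in $J_0^+$. So it is possible iff $\Theta\neq\emptyset$. Part 1 of Theorem~\ref{thm:switch} now gives the hardness claims in parts 2 and 3, and part 2 of Theorem~\ref{thm:switch} gives those in part 1.
\end{proof}

\section{Relationship to Other Work}\label{sec:related}

\subsection{Preferred Answer Sets and Preferred Repairs}

The comparison of sets that defines an improvement was used by Van Nieuwenborgh and Vermeir \cite{vnv} for the sets of rules satisfied by the answer sets of an ordered logic program. Their $\Sigma_2^P$-hardness proof makes comparable candidates agree on the outer variables of a quantified formula, and lets a better candidate choose the inner ones. Our encodings of $\psi$ divide the work in the same way. In our setting, however, priorities may relate only conflicting facts, and the schema restricts the conflicts.

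Staworko, Chomicki and Marcinkowski \cite{scm} proved $\Pi_2^P$-completeness and coNP-completeness of query answering over g-repairs and p-repairs, for particular FDs and queries. They also gave a polynomial algorithm for ground queries and one FD per relation. Bienvenu and Bourgaux \cite{bb} studied these semantics, including possible answers, for knowledge bases; see \cite{bbjm} for a recent summary. Those bounds describe the worst case over a constraint language. Theorem~\ref{thm:query} concerns each individual schema and query.

\subsection{Classifications by Schema}

The boundary between types 2 and 3 is due to Fagin, Kimelfeld and Kolaitis \cite{fkk}, who showed that checking a g-repair is coNP-complete exactly for type 3 (unless $\mathrm{P}=\mathrm{NP}$). They transfer hardness from six basic schemas by mappings of facts that preserve conflicts. Lemma~\ref{lem:cases} and our realizations follow this method, with the additional control over the attribute $A$ that queries require.

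Kimelfeld, Livshits and Peterfreund \cite{klp17} showed that uniqueness of the p-repair is in P for type 1 and coNP-complete otherwise. For g-repairs, they proved the upper bounds on uniqueness in Theorem~\ref{thm:cat}, and $\Pi_2^P$-hardness for $\{\emptyset\to A,\ B\to C\}$ and related pairs of FDs. They also showed that uniqueness is tractable for transitive priorities, so the failure of transitivity in our switches is essential. A dichotomy between tractable and $\#$P-hard counting appears in \cite{klp20}. The last column of Theorem~\ref{thm:cat} refines it by separating types 2 and 3.

\subsection{Repairs without Priorities}

Corollary~\ref{cor:sjf} uses the dichotomy for primary keys \cite{kw}, but needs no dichotomy for ordinary repairs under general FDs. With priorities, every exposed atom over a relation of type 2 or 3 already causes hardness. Conversely, every UCQ over a schema with primary keys has rank 1. So a finer classification of rank 1 would include that of all UCQs under primary keys, a problem that Fontaine \cite{fontaine} has linked to conservative constraint satisfaction.

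\section{Conclusions and Directions for Further Research}\label{sec:concl}

The complexity of reasoning with globally optimal repairs under FDs is governed by two simple parameters. The type of the schema determines the cost of uniqueness and counting. The rank of the query determines the cost of possible answers, and that of certain answers except for the classical case of primary keys with self-joins or unions.

Several variants remain to be classified. One concerns the completion-optimal repairs of \cite{scm}, for which uniqueness is always tractable \cite{klp17}, so that switches cannot be used. Another allows priorities between facts that do not conflict \cite{fkk}. Our lower bounds remain valid there, but our upper bounds for ranks 1 and 2 use the restriction. Finally, it would be interesting to replace FDs by arbitrary denial constraints.

\appendix
\section*{Appendix: Proofs}

\begin{lemmarecap}{\ref{lem:realize}}
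In cases (c) and (d), the stretching of $H$ can be realized in polynomial time so that all vertices of degree one are private.
\end{lemmarecap}
\begin{proof}
We label every edge by a member of $\M$, which will be the agree set of its ends.

\medskip
\fbox{Case (d)} Choose different $X_1,X_2,X_3\in\M$ with $A\notin X_1$. Label the edges of marked triangles by $X_1$, and the edges leaving these triangles by $X_2$. At every other vertex of $H$, give the incident edges different labels, using $X_1$ at vertices of degree one. This fixes the labels of edges 1 and 11 of each thread.

Label edges $3,\dots,9$ of each thread periodically by $X_1,X_2,X_3,X_1,\dots$. Give edges 2 and 10 a label that differs from those of their two neighbouring edges. Now two edges with a common vertex have different labels, unless they lie in a marked triangle.

An attribute in $X_1\cap X_2\cap X_3$ gets the same value in all facts. The value of any other attribute $B$ at a vertex $v$ is the component of $v$ in the subgraph formed by the edges whose label contains $B$.

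Call a path \emph{short} if it misses one of the three labels and uses at most one edge of each marked triangle. A short path cannot contain three consecutive edges among edges $3,\dots,9$ of a thread. So it reaches at most four edges into a thread from either end, and has at most $4+1+4=9$ edges.

Two different short paths with the same ends would give a cycle with at most 18 edges that is not a marked triangle. But $H$ is simple and its marked triangles are disjoint, so such a cycle contains at least two whole threads, i.e.\ at least 22 edges. Thus two vertices are joined by at most one short path.

Suppose that different vertices $u,v$ agree on $B\notin X_1\cap X_2\cap X_3$. Then a shortest path between them in the subgraph for $B$ is short. Hence $\ag(u,v)$ is the intersection of the labels on the short path from $u$ to $v$, or $X_1\cap X_2\cap X_3$ if there is no such path.

For adjacent vertices, this is the label of their edge, which is not closed. For non-adjacent vertices, it is contained in two different members of $\M$, so it is closed and different from $U$. Finally, a vertex of degree one agrees with other vertices only inside $X_1$, so it is private.

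\medskip
\fbox{Case (c)} Note that $Y\not\subseteq\cl(X)$, since $X\cup Y$ is a superkey and $X$ is not. Also, $A\notin K=X\cap Y$.

Label the edges of marked triangles by $X$, and the edges leaving these triangles by $Y$. At a vertex of degree one, use one of $X,Y$ that does not contain $A$. At every other vertex of $H$, label all incident edges by $X$. If the first and last edges of a thread have the same label, let the labels alternate along it. Otherwise use the pattern
\[
X\,Y\,X\,Y\,X\,X\,Y\,X\,Y\,X\,Y,
\]
starting from the end labelled $X$.

The $Y$-edges form a matching. The components of the subgraph of $X$-edges, which we call \emph{groups}, are triangles, stars and single vertices. The ends of a $Y$-edge lie in different groups.

We divide the groups into \emph{cells}. The leaves of a star with at least two edges form one \emph{large} cell, and every other vertex is a cell by itself. Two vertices of a group are adjacent iff they lie in different cells.

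Let the \emph{classes} be those of the least equivalence relation that relates any two vertices of a cell and the two ends of any $Y$-edge. The patterns show that the $Y$-neighbours of the vertices of a large cell lie in pairwise different groups, each consisting of a single edge. So a class is a large cell together with its $Y$-neighbours, or a $Y$-edge, or a single vertex. In particular, no class contains both ends of an $X$-edge.

The fact of a vertex $v$ has the following values.
\[
\begin{array}{l|l}
\text{attributes} & \text{value}\\ \hline
X\cap Y & \text{a fixed constant}\\
X\setminus Y & \text{the group of } v\\
\cl(X)\setminus(X\cup Y) & \text{the cell of } v\\
(\cl(X)\cap Y)\setminus X & \text{the class of } v\\
Y\setminus\cl(X) & \text{the $Y$-edge at $v$, or $v$ if there is none}\\
\text{all others} & v
\end{array}
\]
For different vertices $u,v$, there are four possibilities.
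\begin{itemize}
\item If they are joined by an $X$-edge, then $\ag(u,v)=X$.
\item If they are joined by a $Y$-edge, then $\ag(u,v)=Y$.
\item If they lie in the same cell, then $\ag(u,v)=\cl(X)$, which is closed and different from $U$.
\item Otherwise they lie in different groups, and $\ag(u,v)\subseteq\cl(X)\cap Y\subsetneq Y$, so the agree set is closed.
\end{itemize}
Thus the graph is realized.

Finally, let $v$ have degree one. If its edge is labelled $Y$, then $v$ is a group by itself, so it agrees with other vertices only inside $Y$. If its edge is labelled $X$, then $v$ is a class by itself, so it agrees with other vertices only inside $X$. In both cases $v$ is private.
\end{proof}

\begin{lemmarecap}{\ref{lem:key}}
Let $S$ have type 1 and let $Q$ be a UCQ. One can compute a UCQ $Q^\key$ over a schema with one primary key per relation such that, for ordinary repairs, certainty of $Q$ and certainty of $Q^\key$ reduce to each other. If $Q$ is a self-join-free conjunctive query, then so is $Q^\key$.
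\end{lemmarecap}
\begin{proof}
Relations without a nontrivial FD are kept, with all attributes as their key. Write any other relation as $R(X,Y,Z)$, with disjoint $X,Y,Z$ and the FD $X\to Y$. Replace it by $R_1(X,Y)$ with key $X$, and by $R_2(X,Y,Z)$ with all attributes as its key. An empty key can be avoided by adding a key column that holds a fixed constant in all atoms.

For a database $L$ over the new schema, we define a database $E(L)$ over $S$. It contains the kept relations and, for each split relation $R$,
\begin{itemize}
\item the facts $R(\bar a,\bar b,\bar c)$ such that $R_1(\bar a,\bar b)$ and $R_2(\bar a,\bar b,\bar c)$ are in $L$;
\item a \emph{padding fact} $R(\bar a,\bar b,\bar n)$ for each $R_1(\bar a,\bar b)\in L$, where $\bar n$ consists of distinct values that occur nowhere else and not in $Q$.
\end{itemize}
The repairs of $E(L)$ are the databases $E(L')$, where $L'$ is a repair of $L$.

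To \emph{translate} a conjunctive query, replace an atom $R(\bar r,\bar s,\bar t)$ over a split relation by $R_1(\bar r,\bar s)$ if $\bar t$ consists of lone variables, and by $R_1(\bar r,\bar s)\land R_2(\bar r,\bar s,\bar t)$ otherwise. A \emph{quotient} of a conjunctive query is obtained by identifying some of its variables with each other or with its constants. Let $Q^\key$ be the disjunction of the translations of all quotients of all disjuncts of $Q$. We claim that
\begin{equation}\label{eq:key}
L\models Q^\key\iff E(L)\models Q.
\end{equation}

\fbox{$\Longrightarrow$} A match of a translated quotient in $L$ gives a match of the quotient in $E(L)$, by sending the dropped lone variables to padding values. This in turn gives a match of the disjunct.

\fbox{$\Longleftarrow$} Given a match of a disjunct in $E(L)$, pass to the quotient that identifies terms with the same image. The match is then injective on terms and atoms. An atom that is sent to a padding fact therefore has only lone variables at $Z$, and its translation holds in $L$. An atom that is sent to any other fact has both of its possible translations true in $L$. This proves (\ref{eq:key}).

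If $Q$ is a self-join-free conjunctive query, an atom that is sent to a padding fact already has only lone variables at $Z$ in $Q$ itself. So we can take the translation of $Q$ alone as $Q^\key$, and this query is self-join-free.

By (\ref{eq:key}), $Q^\key$ is certain in $L$ iff $Q$ is certain in $E(L)$. This gives one reduction. For the other, let $I$ be a database over $S$. Obtain $L$ by taking $R_2=R$ and letting $R_1$ be the projection of $R$ on $X\cup Y$. Then $E(L)$ is $I$ together with padding facts. Its repairs are the repairs $J$ of $I$, each extended by the padding facts for its own $XY$-values. Such an extension has a homomorphism onto $J$, so it satisfies $Q$ iff $J$ does. Hence $Q$ is certain in $I$ iff $Q^\key$ is certain in $L$.
\end{proof}

\end{document}
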